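\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corA}[theoremA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hp}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\K}{\mathbb K}
\newcommand{\s}{\mathfrak s}
\newcommand{\dd}{\mathfrak d}
\newcommand{\norm}{\trianglelefteq}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
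\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Alt}{Alt}

\title{Fusion systems on $p$-groups of sectional rank at most $p-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be a saturated fusion system with $O_p(\F)=1$ on a $p$-group $S$ of sectional rank $k$. For every $k$ and every prime $p\geq k+2$, we prove that $O^{p'}(\F)$ is a direct product of fusion systems of groups of Lie type in characteristic $p$, fusion systems on groups of maximal class, and fusion systems on polynomial groups. In particular, $S$ has exponent $p$ and order at most $p^{2k}$. The bound on $p$ is sharp. The case $k=3$ is a theorem of Grazian.
\end{abstract}

\maketitle

\section*{Introduction}

A saturated fusion system $\F$ on a finite $p$-group $S$ axiomatizes the conjugation maps that a finite group $G$ induces between the subgroups of a Sylow $p$-subgroup; the system coming from $G$ is written $\F_S(G)$. One way to organize the search for fusion systems with $O_p(\F)=1$ is by the \emph{sectional rank} of $S$, the largest $k$ for which $S$ has an elementary abelian section of order $p^k$. So far this has been done for small values of $k$. Oliver \cite{O2} found the reduced systems with $p=2$ and $k\leq4$. For odd $p$, the case $k=2$ is covered by D\'iaz, Ruiz and Viruel \cite{DRV} and Parker and Semeraro \cite{PS2}.

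The closest earlier work is that of Grazian \cite{G2}, who settled the case $k=3$, $p\geq5$. She proved that $O_p(\F)=1$ forces $\F$ to contain a \emph{pearl}, that is, an $\F$-essential subgroup which is elementary abelian of order $p^2$ or non-abelian of order $p^3$. She deduced that $S$ is a Sylow $p$-subgroup of $\Sp_4(p)$ or one particular group of order $7^5$. We extend this theorem to every sectional rank $k$ and every prime $p\geq k+2$.

We begin with the $\F$-essential subgroups that are not normal in $S$. Call an $\F$-essential subgroup $E$ a \emph{block} if $O^{p'}(\Out_\F(E))\cong\SL_2(q)$ for a power $q$ of $p$, and $O^{p'}(\Aut_\F(E))$ has just one non-central chief factor in $E$, this being a natural module. Pearls are the smallest blocks.

\begin{theoremA}\label{A}
Let $p\geq5$ and let $\F$ be a saturated fusion system on a $p$-group $S$ of sectional rank at most $p-2$. An $\F$-essential subgroup that is not normal in $S$ is a block. Every block is $\F$-conjugate to a block $E$ such that $S=DC_S(D)$, where $D=C_E(O^p(O^{p'}(\Aut_\F(E))))$.
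\end{theoremA}

When $O_p(\F)=1$, we turn such central decompositions of $S$ into direct decompositions of $O^{p'}(\F)$. We say that $\F$ is \emph{indecomposable} if $S\neq1$ and $\F$ is not a direct product of saturated fusion systems on proper subgroups. In the absence of blocks we obtain the following characterization of the groups of Lie type.

\begin{theoremA}\label{B}
Let $p\geq5$ and let $\F=O^{p'}(\F)$ be an indecomposable saturated fusion system with $O_p(\F)=1$ on a $p$-group $S$ of sectional rank at most $p-2$. Suppose that $\F$ has no blocks. Then $\F$ is the fusion system of a simple group of Lie type in characteristic $p$ of Lie rank at least $2$, or $p=7$ and $\F$ is the exotic system without pearls on a Sylow $7$-subgroup of $\mathrm G_2(7)$ found in \cite{PS1}.
\end{theoremA}

For $1\leq n\leq p-1$, the \emph{polynomial group} $S_n(q)$ is the semidirect product of the additive group of polynomials of degree at most $n$ in one variable over $\Fq$ with the group $\Fq$ of translations of the variable. Thus $S_1(q)$ and $S_2(q)$ are Sylow $p$-subgroups of $\SL_3(q)$ and $\Sp_4(q)$. Here is our main result.

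\begin{theoremA}\label{C}
Let $S\neq1$ be a $p$-group of sectional rank $k$, where $p\geq k+2$, and let $\F$ be a saturated fusion system on $S$ with $O_p(\F)=1$. Then
\[S=S_1\times\dots\times S_r\qquad\text{and}\qquad O^{p'}(\F)=\F_1\times\dots\times\F_r,\]
where each $\F_i$ is a saturated fusion system on $S_i$ with $O_p(\F_i)=1$ for which one of the following holds:
\begin{enumerate}
\item $\F_i$ is the fusion system of a simple group of Lie type in characteristic $p$ of Lie rank at least $2$;
\item $\F_i$ contains a pearl, and so $S_i$ has maximal class;
\item $S_i\cong S_n(q)$ for some $q>p$ and $n\geq1$;
\item $p=7$ and $\F_i$ is the exotic system of Theorem~\ref{B}.
\end{enumerate}
\end{theoremA}

The systems in (3) include examples of Clelland and Parker \cite{CP} and are classified by Grazian, Parker, Semeraro and van Beek \cite{GPSB}. Those in (2) are described in \cite{RV,O1,COS,G1,GP}. In case (2), if $S_i$ has sectional rank $k_i$, then \cite[Theorem A]{G1} shows that
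\begin{equation}\label{pearlorder}
S_i\cong S_{k_i-1}(p),\quad\text{or}\quad k_i+3\leq p\leq2k_i+1,\ \ S_i\text{ has exponent }p\text{ and }|S_i|\leq p^{p-1}.
\end{equation}
For general $k_i$ the groups in the second alternative are not listed up to isomorphism in those papers, and we do not list them either.

\begin{corA}\label{D}
Under the hypotheses of Theorem~\ref{C}, the following hold.
\begin{enumerate}
\item $S$ has exponent $p$ and order at most $p^{2k}$.
\item If $p>2k+1$, then $S$ is a direct product of polynomial groups and Sylow $p$-subgroups of groups of Lie type in characteristic $p$.
\item If $k=3$, then $\F$ contains a pearl.
\item If $k=4$, then $S$ is isomorphic to $p^{1+2}_+\times p^{1+2}_+$, to $S_3(p)$, or to a Sylow $p$-subgroup of $\SL_3(p^2)$, $\SL_4(p)$, $\SU_4(p)$ or $\mathrm G_2(p)$.
\end{enumerate}
\end{corA}

Part (3), together with \cite[Theorem B]{G1}, is the main theorem of \cite{G2}. Unlike the local analysis in that paper, our proof relies on the classification of finite simple groups, through \cite{Ch,Gu,GHT,vB}.

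The bound $p\geq k+2$ cannot be lowered. If $p\geq5$ and $p^2$ divides $r-1$, then a Sylow $p$-subgroup of $\PSL_p(r)$ has sectional rank $p-1$, and the associated fusion system has no non-trivial normal $p$-subgroup. The exponents of these Sylow subgroups are unbounded, so Corollary~\ref{D}(1) fails for $p=k+1$. The case $p=k=3$, left open in \cite{G2}, lies outside our range.

Several ingredients are adapted from earlier work. Pushing up was applied to $\F$-essential subgroups in \cite{He,G2}. Extending automorphisms along a normalizer tower and comparing their eigenvalues is a technique of \cite{G1,G2,GP}. Van Beek \cite{vB} observed that exotic systems tend to involve blocks, and suggested combining his rank $2$ theorem with parabolic families \cite{On} to find a $BN$-pair. Our construction of that $BN$-pair follows ideas of Niles \cite{Ni} and of Ronan and Tits \cite{RT}.

\medskip
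\emph{Organization of the paper.} Section 1 describes the automizers that can occur. Theorem~\ref{A} is proved in Section 2, and Section 3 contains the decomposition theorem. Section 4 treats indecomposable systems with a block. For systems without blocks, we study pairs of $\F$-essential subgroups in Section 5 and prove Theorem~\ref{B} in Section 6. Theorem~\ref{C} and Corollary~\ref{D} follow in Section 7.

\medskip
From now on $p\geq5$, the $p$-group $S$ has sectional rank at most $p-2$, and $\F$ is a saturated fusion system on $S$. Our references are \cite{AKO} for fusion systems and \cite{GLS} for groups of Lie type.

\section{Automizers of $\F$-essential subgroups}

Let $\K$ be an algebraic closure of $\mathbb F_p$. We need two results on linear groups of low degree.

\begin{theorem}\label{linear}
Let $X$ be a finite group with a faithful $\K X$-module $V$ of dimension $d\leq p-2$.
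\begin{enumerate}
\item \cite[Theorem A]{Gu} If $O_p(X)=1$, then $V$ is semisimple.
\item \cite{BZ}, \cite[Theorem 2.1]{GHT} Suppose that $X=O^{p'}(X)\neq1$ and $V$ is irreducible. Then either $X/Z(X)$ is a direct product of simple groups of Lie type in characteristic $p$, or $X$ is quasisimple with Sylow $p$-subgroups of order $p$ and one of the following holds:
\begin{itemize}
\item $(X,p,d)$ is $(2.\Alt(7),7,4)$ or $(\mathrm J_1,11,7)$;
\item $d=p-2$ and $(X,p)$ is $(\Alt(p),p)$, $(\PSL_n(r),\frac{r^n-1}{r-1})$, $(\mathrm M_{11},11)$, $(\mathrm M_{23},23)$, $(3.\Alt(6),5)$ or $(3.\Alt(7),5)$.
\end{itemize}
\end{enumerate}
\end{theorem}

Call a group $J$ \emph{small} if $J=O^{p'}(J)$, $O_p(J)=1$ and $J$ embeds in $\GL_{p-2}(p)$. A \emph{small module} is a $\K J$-module of dimension at most $p-2$. Elementary abelian sections of $S$ give small modules by extension of scalars.

If $J$ is small, then Theorem~\ref{linear} shows that $J/Z(J)$ is a subdirect product, hence a direct product, of non-abelian simple groups. So $J$ is a central product of quasisimple groups, and these have centers and Schur multipliers of order prime to $p$. All small modules for $J$ are semisimple, since no quotient of $J$ has a non-trivial normal $p$-subgroup.

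A component of $J$ is \emph{exceptional} if it is not of Lie type in characteristic $p$. The parabolic subgroups of an exceptional component are, by convention, the component itself and its Sylow $p$-normalizers. The \emph{diagram} of $J$ is the union of the Coxeter diagrams of its components, where an exceptional component contributes an isolated node.

\begin{lemma}\label{small}
Let $J$ be small and let $U$ be a Sylow $p$-subgroup of $J$.
\begin{enumerate}
\item $J$ has at most one exceptional component. If there is one, then $p\geq7$, and its elements of order $p$ act on each of its non-trivial irreducible small modules with a single Jordan block, of size at least $4$.
\item $N_J(U)/U$ is abelian. If $V$ is an irreducible small module, then $C_V(U)$ and $V/[V,U]$ have dimension $1$.
\item If $P=O_p(N_J(P))$, then $N_J(P)$ is a parabolic subgroup of $J$.
\item If the diagram has just one node, then a vector of a small module that is fixed by $N_J(U)$ is fixed by $J$.
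\end{enumerate}
\end{lemma}

\begin{proof}
The non-trivial irreducible modules of an exceptional component have dimension greater than $(p-2)/2$, so there is no room for two such components. The groups $3.\Alt(6)$ and $3.\Alt(7)$ do not embed in $\GL_3(5)$, as $3\nmid 5-1$. The other assertions reduce to the case where $J$ is quasisimple.

For groups of Lie type, (2) is standard and (3) is the Borel--Tits theorem. In (4), the vector generates a quotient of the permutation module on the cosets of $N_J(U)$. That module is the sum of the trivial module and the Steinberg module, and the latter has dimension at least $p$.

Let $J$ be exceptional. Then (3) is clear. In every case $C_J(U)=U\times Z(J)$, so $N_J(U)/U$ is abelian. Let $V$ be a non-trivial irreducible small module, of dimension $d$. As $d<p$, the Green correspondence shows that $V$ is indecomposable for $N_J(U)$. Hence $U$ has a single Jordan block on $V$, which proves (1) and (2).

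Let $\chi$ be the character of $N_J(U)$ on $U$ and let $e>1$ be its order. Suppose that $N_J(U)$ centralizes $C_V(U)$. Then its composition factors on $V$ are $1,\chi^{-1},\dots,\chi^{1-d}$. So $Z(J)$ acts trivially on $V$, and taking determinants gives $e\mid d(d-1)/2$. This excludes $2.\Alt(7)$, and also $\mathrm J_1$, where $e=10$. If $d=p-2$, then $e$ divides both $p-1$ and $(p-3)/2$, so $e=2$ and $p\equiv3\pmod4$. But $e=(p-1)/2\geq3$ for the alternating and Mathieu groups. For $\PSL_n(r)$ we have $e=n$, and $n=2$ makes $p$ a Fermat prime, so that $p\equiv1\pmod4$. This proves (4).
\end{proof}

\begin{notation}
Fix a centric linking locality for $\F$ \cite{Ch}. For an $\F$-centric subgroup $P$, let $G_P$ be the normalizer of $P$ in it. We use only the following properties. The group $G_P$ is finite, $C_{G_P}(P)=Z(P)$, and $G_P/Z(P)=\Aut_\F(P)$. If $P$ is fully normalized, then $N_S(P)$ is a Sylow $p$-subgroup of $G_P$. If $Q\leq N_S(P)$ is $\F$-centric, then $N_{G_P}(Q)$ is a subgroup of $G_Q$.

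The group $J_P=O^{p'}(G_P/O_p(G_P))$ acts faithfully on the Frattini quotient of $O_p(G_P)$, so it is small. We write $G_S=S\rtimes\Theta$; the $p'$-group $\Theta$ acts faithfully on $S/\Phi(S)$. For an $\F$-essential subgroup $E$ put
\[L_E=O^{p'}(G_E),\qquad K_E=O^p(L_E),\qquad W_E=K_E\cap E,\qquad Y_E=K_E\cap N_S(E).\]
\end{notation}

The small group $L_E/E$ has a strongly $p$-embedded subgroup, so its diagram has just one node. Thus it is quasisimple of type $\SL_2(q)$ or $\SU_3(q)$, or it is exceptional, in which case we call $E$ exceptional. It follows that $K_E$ is perfect and $W_E=[W_E,K_E]=[E,K_E]$. Moreover
\begin{equation}\label{closure}
\text{a normal subgroup of $L_E$ that meets $N_S(E)\setminus E$ contains $K_E$.}
\end{equation}
The subgroup $E$ is a block precisely when $K_E/W_E\cong\SL_2(q)$ and $W_E/Z(K_E)$ is a natural module.

\begin{definition}
Let $\E$ be the set of $\F$-essential subgroups $E$ such that every term of the normalizer tower $E<N_S(E)\leq N_S(N_S(E))\leq\cdots$ is fully normalized. Let $\F_*$ be the fusion system on $S$ generated by $\Inn(S)$ and the groups $\Aut_{K_E}(E)$ for $E\in\E$.
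\end{definition}

The set $\E$ is $\Theta$-invariant and contains all $\F$-essential subgroups that are normal in $S$. It meets every $\F$-class of $\F$-essential subgroups, because the terms of the tower can be made fully normalized one after another by morphisms defined on their normalizers.

\begin{lemma}\label{gen}
\begin{enumerate}
\item Every morphism of $\F$ is a morphism of $\F_*$ followed by conjugation by an element of $\Theta$.
\item If $1\neq Q\norm S$, and $Q$ lies in $E$ and is normalized by $K_E$ for all $E\in\E$, then $O_p(\F)\neq1$.
\item If $\F=O^{p'}(\F)$, then $\F$ is the only saturated subsystem of $\F$ containing $\F_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two fully normalized $\F$-conjugate subgroups are conjugate by an isomorphism between their normalizers, and $G_E=K_EN_{G_E}(N_S(E))$ by the Frattini argument. So Alperin's fusion theorem and downward induction on the order of the domain show that $\F_*$ and $\Theta$ generate $\F$. As $\Theta$ normalizes $\F_*$, (1) follows. In (2), the product of the $\Theta$-conjugates of $Q$ is normal in $\F$ by (1).

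Again by (1), an $\F$-isomorphism $P\to P'$ carries $\Aut_{\F_*}(P)$ to $\Aut_{\F_*}(P')$. Taking $P'=P$, and then $P'$ fully normalized, we get $\Aut_{\F_*}(P)\geq O^{p'}(\Aut_\F(P))$. Now (3) follows from the minimality of $O^{p'}(\F)$ \cite[Theorem I.7.7]{AKO}.
\end{proof}

\begin{lemma}\label{BT}
Let $E$ be $\F$-essential and let $T\leq E$ be normal in $L_E$ with $[T,K_E]\neq1$. Put $Q=TC_S(T)$. Then $Q\leq E$, $Q\norm L_E$ and $N_S(T)=N_S(E)$. If $E\norm S$, then $Q$ is $\F$-centric and $L_E/O_p(G_Q)=O^{p'}(X)$ for a minimal parabolic subgroup $X$ of $J_Q$.
\end{lemma}

In the last situation we say that $E$ \emph{is a node} of $J_Q$.

\begin{proof}
By \eqref{closure} we have $C_{N_S(E)}(T)\leq E$. So $E$ is self-normalizing in the $p$-group $C_S(T)E$, and $C_S(T)\leq E$. Hence $Q=TC_E(T)\norm L_E$ and $N_S(E)\leq N_S(T)\leq N_S(Q)$.

A morphism $N_S(Q)\to S$ of $\F$ carries $(E,T)$ to a pair satisfying the same hypotheses. So we may assume that $Q$ is fully normalized, as it already is when $E\norm S$. Then $Q$ is $\F$-centric. The normalizer of $E$ in $O^{p'}(G_Q)$ lies between $L_E$ and $G_E$, so its largest normal $p$-subgroup is $E$. Thus $O_p(G_Q)\leq E$, and by Lemma~\ref{small}(3) this normalizer maps onto a parabolic subgroup $X$ of $J_Q$. In particular $N_S(E)$ is a Sylow $p$-subgroup of $G_Q$, so $N_S(E)=N_S(Q)$. Finally, $X$ is minimal because $L_E/E$ has one node.
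\end{proof}

\section{Structure of blocks and proof of Theorem \ref{A}}

A finite group $X$ has \emph{characteristic $p$} if $C_X(O_p(X))\leq O_p(X)$. For $p\geq5$, the local $C(G,T)$ theorem has the following consequence.

\begin{theorem}[\cite{BHS}]\label{CGT}
Let $X$ have characteristic $p$ and Sylow $p$-subgroup $C$. Suppose that $X$ is not generated by the normalizers of the non-trivial characteristic subgroups of $C$. Then $X$ has a subnormal subgroup $K=O^p(K)$ such that $K/O_p(K)\cong\SL_2(q)$ and $O_p(K)/Z(K)$ is a natural module.
\end{theorem}

\begin{lemma}\label{push}
Let $E$ be an $\F$-essential subgroup that is not a block.
\begin{enumerate}
\item If $Y_E\leq C\leq N_S(E)$, then some characteristic subgroup of $C$ is contained in $E$ and is normalized, but not centralized, by $K_E$.
\item $E\norm S$, and $E$ is a node of $J_Q$ for some characteristic subgroup $Q$ of $S$.
\end{enumerate}
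\end{lemma}

\begin{proof}
The group $X=K_EC$ has Sylow $p$-subgroup $C$, with $O_p(X)=C\cap E$ and $X/O_p(X)\cong L_E/E$. Let $T$ be the largest characteristic subgroup of $C$ that is normal in $X$, and suppose that $[T,K_E]=1$. Put $\ov X=X/T$. A $p'$-element of $X$ centralizing $O_p(X)/T$ lies in $K_E$ and centralizes $T$, $W_E$ and $E/W_E$, so it is trivial. Hence $\ov X$ has characteristic $p$. No non-trivial characteristic subgroup of $\ov C$ is normal in $\ov X$.

Suppose that $E$ is exceptional and put $V=\Omega_1(Z(O_p(\ov X)))$. As $\Omega_1(Z(\ov C))$ is not normal, $K_E$ acts non-trivially on $V$. As the Thompson subgroup of $\ov C$ is not normal, some elementary abelian subgroup $A\leq\ov C$ of maximal order is not contained in $O_p(\ov X)$. Then $|V:C_V(A)|\leq|A:C_A(V)|=p$, contrary to Lemma~\ref{small}(1).

So $L_E/E$ is a rank one group of Lie type, and every proper overgroup of $\ov C$ in $\ov X$ normalizes $\ov C$. Theorem~\ref{CGT} applies to $\ov X$, and the subgroup it provides must be $\ov{K_E}$. Since $[T,K_E]=1$, this makes $E$ a block. This contradiction proves (1).

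For (2), take $C=N_S(E)$ and let $T$ be the subgroup given by (1). Lemma~\ref{BT} yields $N_S(C)\leq N_S(T)=C$. So $C=S$, and we can take $Q=TC_S(T)$.
\end{proof}

If $E$ is not a block, we put $H_E=\Theta\cap L_E$. This is a complement to $S$ in $N_{L_E}(S)$, and it lies in $K_E$. Hence $[S,H_E]\leq Y_E$. Also $C_{S/E}(H_E)=1$, and $H_E$ acts irreducibly on $S/E\Phi(S)$.

The rest of the section concerns blocks.

\begin{hp}\label{blockhp}
The subgroup $E\in\E$ is a block, with $L_E/E\cong\SL_2(q)$ and $q=p^f$. Put $K=K_E$, $W=W_E$ and $D=D_E=C_E(K)$. Let $E=P_1<P_2<\dots<P_m=S$ be the normalizer tower of $E$.
\end{hp}

Note that $2f\leq p-2$. An involution $t\in K$ inverts $W/Z(K)$. So $K=WC_K(t)$ and $C_K(t)=Z(K)\times K_0$ with $K_0\cong\SL_2(q)$. Both $[C_E(t),W]$ and $[C_E(t),K_0]$ lie in $Z(K)$, so $C_E(t)=D$ by the three subgroups lemma. Coprime action and the equality $W=[W,K]$ now give
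\[E=WD,\qquad P_2=Y_ED,\qquad W\cap D=Z(K)=W'.\]

Let $H\cong\Fq^\times$ be a Cartan subgroup of $K_0$ normalizing $K_0\cap P_2$. An $\mathbb F_pH$-module has \emph{weight} $j$ if it is isomorphic to $\Fq$ with $\lambda\in H$ acting as multiplication by $\lambda^j$. We identify $H$ with $\Fq^\times$ so that $P_2/E$ has weight $2$ and $E/D$ is a sum of modules of weights $-1$ and $1$. The summand of weight $1$ is the center of $P_2/D\cong S_1(q)$. The modules of weights $-1,1,2,\dots,p-1$ are irreducible. They are non-trivial and pairwise non-isomorphic, except that $p-2\equiv-1$ and $p-1\equiv0$ when $f=1$.

\begin{lemma}\label{weights}
Suppose that $f\geq2$ and $a,b,c\in\{-1,1,2,\dots,(p-1)/2\}$. Let $\beta$ be a non-zero $H$-equivariant biadditive map on a pair of modules of weights $a$ and $b$.
\begin{enumerate}
\item If the target has weight $c$, then $c=a+b$ and $\beta$ is $\Fq$-bilinear.
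\item If $H$ centralizes the target, then $a+b=0$ and $\beta(x,y)=\tau(xy)$ for an additive map $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (2), compose with linear functionals on the span of the image and put $c=0$. In both cases we may then write $\beta(x,y)=\sum_{0\leq s,t<f}\beta_{st}x^{p^s}y^{p^t}$. If $\beta_{st}\neq0$, then $q-1$ divides $ap^s+bp^t-c$. This integer has absolute value less than $q-1$, so it is zero. For $c=0$ this gives $s=t$ and $a=-b$. For $c\neq0$, reduction modulo $p$ shows that one of $s,t$ is zero, say $t=0$. Then $|ap^s|=|c-b|<p$, so $s=0$.
\end{proof}

We use the Lazard correspondence between $p$-groups and Lie rings of class less than $p$ \cite[Chapter 10]{Kh}. For $n\leq p-2$, the group $S_n(q)$ corresponds to the $\Fq$-Lie algebra with basis $x,v_0,\dots,v_n$ whose only non-zero brackets are $[v_j,x]=v_{j-1}$ for $j\geq1$. For $2\leq i\leq m$, consider the condition
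\begin{equation}\tag{$\ast_i$}
H\leq G_{P_i},\quad D\norm P_i,\quad f(i-1)\leq p-2,\quad P_j/P_{j-1}\text{ has weight $j$ for }2\leq j\leq i.
\end{equation}
We have seen that $(\ast_2)$ holds.

\begin{lemma}\label{tower}
Assume $(\ast_i)$. Put $X=P_i/D$ and $V=X/\Phi(X)$.
\begin{enumerate}
\item $fi\leq p-2$ and $C_X(H)=1$. If $f\geq2$, then $X\cong S_{i-1}(q)$.
\item $Z(X)=\gamma_i(X)$, and this group has weight $1$.
\item $V$ is a plane over $\Fq$ on which $H$ acts linearly with weights $-1$ and $i$, and $P_{i-1}$ is the preimage of a line of weight $-1$. Two elements of $X$ commute modulo $\gamma_3(X)$ if and only if their images in $V$ are linearly dependent over $\Fq$.
\item If $X$ is a product of two commuting subgroups, then one of them lies in $Z(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $f\geq2$. Then $i\leq(p-1)/2$, and $X$ has class at most $i+1<p$. Its Lie ring is a sum $\s_{-1}\oplus\s_1\oplus\dots\oplus\s_i$ of modules of the indicated weights, and $P_j/D$ corresponds to the sum of the terms up to $\s_j$. These partial sums are subrings. So Lemma~\ref{weights} shows that the only brackets which can be non-zero are $\Fq$-bilinear maps $\s_j\times\s_{-1}\to\s_{j-1}$ with $j\geq2$. None of these vanishes, since $E/D$ is self-centralizing in $X$. Hence $X\cong S_{i-1}(q)$. This group has an elementary abelian subgroup of rank $fi$, and (1)--(3) follow.

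Suppose that $f=1$. Then $E/D$ is self-centralizing of order $p^2$, so $X$ has maximal class by Suzuki's lemma. This gives (2). An element $x\in E/D$ of weight $-1$ has centralizer $E/D$, so its conjugacy class is the whole coset $xX'$. Thus $x\notin X'=\Phi(X)$, and (3) follows.

For (1) we must exclude $i=p-1$. In that case there is $a\in C_X(H)\setminus\Phi(X)$, and the maximal subgroup $A=\langle a\rangle\Phi(X)$ has the pairwise distinct weights $1,\dots,p-1$. If $[A,a]\leq Z_j(X)\leq\Phi(X)$ with $j\geq1$, then commutation with $a$ induces an $H$-equivariant homomorphism $A/Z_j(X)\to Z_j(X)/Z_{j-1}(X)$, which must be trivial. By induction $a\in Z(A)$. Since $X=\langle x,a\rangle$ and $x^p=1$, the group $A$ is the normal closure of $a$, so it is abelian. Having distinct weights, it is elementary abelian of rank $p-1$, a contradiction.

In (4), the images of the two subgroups generate $V$. If both were non-zero, they would lie in one line by (3). So one subgroup lies in $\Phi(X)$ and the other is $X$.
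\end{proof}

\begin{lemma}\label{step}
If $2\leq i<m$, then $(\ast_i)$ implies $(\ast_{i+1})$.
\end{lemma}

\begin{proof}
Put $P=P_i$, $G=G_P$, $G_0=O^{p'}(G)$ and $R=[P,H]$, and let $X$ and $V$ be as in Lemma~\ref{tower}. Let $D_1$ be the preimage of $Z(X)$ in $P$. We have $C_P(H)=D\norm P$, so $P=RD$ and $[R,D]=1$. Also $P_{i+1}$ is a Sylow $p$-subgroup of $G$.

\emph{Step 1: $G_0$ normalizes $D_1$.} Use bars for images in $P/\Phi(P)=\ov R\times\ov D$. For $g\in G$, Lemma~\ref{tower}(4) gives $D^g\leq D_1$ or $R^g\leq D_1$. Hence $\ov D{}^g=\ov D$ or $\ov R{}^g\leq\ov D$. If $\ov D{}^{g_1},\dots,\ov D{}^{g_s}$ are distinct, then $\ov R{}^{g_a}\leq\ov D{}^{g_b}$ for $a\neq b$. So the product of the $\ov R{}^{g_a}$ is direct, and $s<p$. Therefore $G_0$ normalizes $\ov D$, and $D^g\leq D_1$ for $g\in G_0$. The claim follows because $D_1=D\gamma_i(P)$.

\emph{Step 2: $G_0$ acts on $V$ through $\SL_2(q)$.} The subgroup $P'\cap D\gamma_3(P)$ is $G_0$-invariant. Indeed, if $i\geq3$, then $D\gamma_3(P)=D_1\gamma_3(P)$. If $i=2$, then the subgroup equals $W'D'$. This is $[D_1,P]$, because $W'$ is generated by commutators between elements of weights $1$ and $-1$ (use Lemma~\ref{weights}(2) if $f\geq2$). By Lemma~\ref{tower}(3), $G_0$ permutes the $\Fq$-lines of $V$. The additive endomorphisms fixing all these lines are the scalars, so $G_0$ acts semilinearly. Since $f<p$ and $G_0$ is generated by $p$-elements, the claim follows.

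\emph{Step 3: $H$ normalizes $P_{i+1}$, and $P_{i+1}/P$ has weight $i+1$.} Let $\ell$ be the line corresponding to $P_{i-1}$. Its stabilizer in $P_{i+1}$ is $P$, so $P_{i+1}/P$ acts faithfully on $V$. By Dickson's theorem, the image of $G_0$ is a $p$-group or is conjugate in $\GL_2(q)$ to a subfield subgroup $\SL_2(q_0)$.

Suppose the latter. If $q_0=q$, then $G_0$ is transitive on lines, so a conjugate of $P_{i-1}$ is normal in $P_{i+1}$. This is impossible, as $P_{i-1}$ is fully normalized. If $q_0<q$, then $f\geq2$ and $i+1\leq(p-1)/2$. So the image of $H$ in $\PGL_2(q)$ is cyclic of order at least $(q-1)/(i+1)>\sqrt q+1$. But this image lies in the normalizer $\PGL_2(q_0)$ of $\PSL_2(q_0)$, whose elements have order at most $q_0+1$.

So the image of $G_0$ is a $p$-group. Since $J_P$ is perfect, it is also the image of $O_p(G)$. Hence $P_{i+1}=O_p(G)$, and $H$ normalizes $P_{i+1}$. The line $\ell'\neq\ell$ fixed by $P_{i+1}$ is $H$-invariant and has weight $i$. Thus $P_{i+1}/P$ embeds in $\Hom_{\Fq}(\ell,\ell')$, which is irreducible of weight $i+1$.

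\emph{Step 4: $D\norm P_{i+1}$.} The abelian $p$-group $P_{i+1}/P$ acts on $A=D_1/\Phi(D_1)[D_1,P]$. Here $D$ is the preimage of $C_A(H)$, and $A/C_A(H)$ has weight $1$. As $\dim A<p$, the truncated logarithm is an $H$-equivariant homomorphism $P_{i+1}/P\to\End(A)$. The module $\Hom(C_A(H),A/C_A(H))$ is a sum of modules of weight $1$, and $3\leq i+1\leq p-1$. So the induced map from $P_{i+1}/P$ to this module is zero. Exponentiating, we see that $P_{i+1}$ normalizes $C_A(H)$, and hence $D$.

The inequality in $(\ast_{i+1})$ is Lemma~\ref{tower}(1).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
The first assertion is Lemma~\ref{push}(2). For the second we may assume Hypothesis~\ref{blockhp}. By Lemma~\ref{step}, $(\ast_m)$ holds. So $H\leq G_S$ and $C_S(H)=D\norm S$. Hence $[S,H]$ centralizes $D$, and $S=D[S,H]$.
\end{proof}

For a block $E\in\E$, we let $H_E$ be an $S$-conjugate of $H$ contained in $\Theta$. Since $Y_E=[Y_E,H]$, we have
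\begin{equation}\label{blocksplit}
C_S(H_E)=D_E\norm S\qquad\text{and}\qquad Y_E\leq[S,H_E]\leq C_S(D_E).
\end{equation}

\section{Direct product decompositions}

Say that a subgroup $H\leq\Theta$ is \emph{splitting} if $[S,H]$ commutes with $C_S(H)$. Both subgroups are then normal in $S$. Enlarging $H$ to $\{\theta\in\Theta\mid[S,\theta]\leq[S,H]\}$ does not change $[S,H]$ and preserves this property. So we may work in the following setting.

\begin{hp}
We have $O_p(\F)=1$ and $\F=O^{p'}(\F)$. The subgroup $H\leq\Theta$ is splitting, $R=[S,H]$ and $D=C_S(H)$. Every $\theta\in\Theta$ with $[S,\theta]\leq R$ lies in $H$.
\end{hp}

\begin{lemma}\label{frat}
Let $A\leq\Theta$, and use bars for images in $S/\Phi(S)=\ov R\times\ov D$.
\begin{enumerate}
\item If $A$ centralizes $\ov D$, then $A\leq H$.
\item If $A$ centralizes $\ov R$, then $[R,A]=1$ and $[S,A]\leq D$.
\end{enumerate}
\end{lemma}

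\begin{proof}
(1) Put $H^*=\langle H,A\rangle$ and $R^*=[S,H^*]$. Since $C_{\ov S}(H^*)=\ov D$, we have $S=RC_S(H^*)$, and so $R^*=RC_{R^*}(H^*)$. But $R^*=[R^*,H^*]$ gives $C_{R^*}(H^*)\leq\Phi(R^*)$. Hence $R^*=R$ and $A\leq H$.

(2) The $p'$-group $[H,A]$ centralizes $\ov R$ and $\ov S/\ov R$, so it is trivial. Thus $A$ normalizes $R$ and $D$. It centralizes $S/D\Phi(S)$, and hence $S/D$. Then $[R,A]\leq R\cap D\leq\Phi(R)$, so $[R,A]=1$.
\end{proof}

\begin{lemma}\label{dichotomy}
We have $S=R\times D$. Each $E\in\E$ satisfies one of the following:
\[\mathrm{(R)}\quad Y_E\leq R\text{ and }D\leq C_E(K_E);\qquad\qquad\mathrm{(D)}\quad Y_E\leq D\text{ and }R\leq C_E(K_E).\]
\end{lemma}

\begin{proof}
Suppose first that $E$ is a block. By Lemma~\ref{tower}(4), either $D$ or $R$ lies in $D_E\Phi(S)$. Lemma~\ref{frat} with $A=H_E$, together with \eqref{blocksplit}, gives (R) or (D) respectively.

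Suppose now that $E$ is not a block. By Lemma~\ref{push}(2), $E$ is a node of $J=J_{Q_0}$ for a characteristic subgroup $Q_0$ of $S$. Then $M=G_{Q_0}$ contains $H$ and $L_E$. Put $Q=O_p(M)$.

Let $Q_1\leq Q$ be normal in $O^{p'}(M)H$, and let $V$ be an irreducible quotient of the small $J$-module obtained from $Q_1/[Q_1,Q]\Phi(Q_1)$. By coprime action $Q_1=(Q_1\cap R)(Q_1\cap D)$. So $V=V_R+V_D$, where $V_R$ and $V_D$ are the $S$-submodules spanned by the images of the two factors. By Lemma~\ref{small}(2), $[V,S]$ is the only maximal $S$-submodule of $V$. As $[R,D]=1$, we conclude:
\begin{equation}\label{head}
\begin{gathered}
R\text{ or }D\text{ centralizes }V;\\
[V,R]\neq0\ \Rightarrow\ V_D\leq[V,S];\qquad[V,D]\neq0\ \Rightarrow\ V_R\leq[V,S].
\end{gathered}
\end{equation}

Take $Q_1=Q$. Since $Q/\Phi(Q)$ is faithful and semisimple, each component of $J$ is centralized by $D$ or by $R$. Let $J_1$ and $J_2$ be the products of the components of the first and second kind. Then $RQ/Q$ and $DQ/Q$ are Sylow $p$-subgroups of $J_1$ and $J_2$. Let $K_a$ be $O^p$ of the preimage of $J_a$ in $M$, and put $W_a=K_a\cap Q$ and $Y_a=K_a\cap S$. These groups are $H$-invariant. One of $R$ and $D$ is not contained in $E$, so \eqref{closure} gives $K_E\leq K_1$ or $K_E\leq K_2$.

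Next take $Q_1=W_1$. The Schur multiplier of $J_1$ has order prime to $p$, so $W_1=[W_1,K_1]$. Hence $R$ acts non-trivially on every $V$. By \eqref{head} and semisimplicity, $W_1=(W_1\cap R)[W_1,S]\Phi(W_1)$, and therefore $W_1\leq R$. Since $Y_1/W_1\cong RQ/Q$, we get $Y_1=W_1[Y_1,H]\leq R$. In the same way $W_2\leq D$ and $Y_2=W_2C_{Y_2}(H)\leq D$.

We claim that $C_S(Y_a)=Z(Y_a)C_S(K_a)$. Let $g\in C_S(Y_a)$. Since $K_a$ has characteristic $p$, we have $[K_a,g]\leq Z(W_a)$. So commutation with $g$ is a $1$-cocycle $K_a\to Z(W_a)$. It vanishes on the Sylow subgroup $Y_a$, so it is a coboundary, and the claim follows. Hence $R\leq Z(Y_2)C_S(K_2)$ and $D\leq Z(Y_1)C_S(K_1)$. Taking commutators with $H$ in the first inclusion and fixed points of $H$ in the second gives
\[R\leq C_S(K_2)\qquad\text{and}\qquad D\leq(R\cap D)C_S(K_1).\]

If $K_E\leq K_2$, then (D) holds. If $K_E\leq K_1$, then $[S,H_E]\leq Y_E\leq R$, so $H_E\leq H$. Thus $SH_E$ centralizes $Z=\Omega_1(R\cap D)\leq\Omega_1(Z(E))$. By Lemma~\ref{small}(4), so does $K_E$.

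We have now shown that $K_E$ centralizes $Z$ for every $E\in\E$. Lemma~\ref{gen}(2) gives $R\cap D=1$. Consequently (R) holds when $K_E\leq K_1$.
\end{proof}

\begin{theorem}\label{split}
We have $\F=\F_1\times\F_2$ for saturated fusion systems $\F_1$ on $R$ and $\F_2$ on $D$. Moreover $O_p(\F_a)=1$ and $O^{p'}(\F_a)=\F_a$ for $a=1,2$.
\end{theorem}

\begin{proof}
Let $\F_1$ consist of the maps $\varphi$ between subgroups of $R$ such that $\varphi\times\mathrm{id}_D$ lies in $\F$, and define $\F_2$ symmetrically. By Lemma~\ref{dichotomy}, $\F_*\subseteq\F_1\times\F_2\subseteq\F$.

Let $P\leq R$ and let $\chi\in\Hom_\F(P\times D,S)$ be the identity on $D$. Write $\chi=\psi\theta$ with $\psi$ in $\F_*$ and $\theta\in\Theta$. No subgroup of type (D) contains $D$, so $\psi$ induces an inner automorphism of $D$. Hence the $p'$-element $\theta$ centralizes $D$. By Lemma~\ref{frat}(1), $\theta\in H$, and so $P\chi\leq R$. This shows that $\F_1\cong C_\F(D)/Z(D)$, which is saturated. The same argument with Lemma~\ref{frat}(2) shows that $\F_2\cong C_\F(R)/Z(R)$ is saturated.

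The groups $K_E$ are generated by $p$-elements, so $\F_*\subseteq O^{p'}(\F_1)\times O^{p'}(\F_2)$. By Lemma~\ref{gen}(3), this product is $\F$. Finally, $O_p(\F_a)\leq O_p(\F)=1$.
\end{proof}

\section{Indecomposable fusion systems containing a block}

The next hypothesis is in force in Sections 4--6.

\begin{hp}\label{indec}
The system $\F$ is indecomposable, $O_p(\F)=1$ and $\F=O^{p'}(\F)$.
\end{hp}

By Theorem~\ref{split}, every non-trivial splitting subgroup $H\leq\Theta$ satisfies $[S,H]=S$. Consequently $C_S(H)\leq Z(S)\cap S'$.

\begin{theorem}\label{withblock}
Suppose that $E\in\E$ is a block with $L_E/E\cong\SL_2(q)$. If $q=p$, then $E$ is a pearl. If $q>p$, then $S\cong S_n(q)$ for some $n$.
\end{theorem}

\begin{proof}
We use the notation of Section 2. By \eqref{blocksplit}, $H_E$ is splitting, so $D\leq Z(S)\cap S'$. By Lemma~\ref{tower}, $S$ has class at most $m+1<p$. Its Lie ring is $\s=\dd\oplus[\s,H]$, where $\dd$ corresponds to $D$. The ideal $\dd$ is central, and it is the subgroup of $H$-fixed points of $[\s,\s]$.

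Suppose that $q=p$. Choose $x\in W$ of weight $-1$ and $e_m\in\s$ of weight $m$ that together generate $\s$, and put $e_{j-1}=[e_j,x]$ for $1\leq j\leq m$. The centralizer of $x$ in $S/D$ is $E/D$, so $e_1,\dots,e_m$ are non-zero. Together with $x$ they span $[\s,H]$. Also $e_1\in W$ and $e_0\in W'$. Now $\dd$ is spanned by $e_0$ and the elements
\[c_a=[e_a,e_{p-1-a}],\qquad(p-1)/2\leq a\leq m,\]
the first of which is zero. For $(p+1)/2\leq a\leq m$, the bracket $[e_a,e_{p-a}]$ has weight $1$, so it is a multiple of $e_1$. Bracketing with $x$ gives $c_{a-1}+c_a\in\langle e_0\rangle$. Thus $\dd=\langle e_0\rangle$. So $D=W'$ has order at most $p$, and $E=W$ is a pearl.

Suppose that $q>p$. If $D=1$, then Lemma~\ref{tower}(1) gives the result, so assume $D\neq1$. We have $\s=\dd\oplus\s_{-1}\oplus\s_1\oplus\dots\oplus\s_m$. By Lemma~\ref{weights}, the only non-zero bracket besides those found in Lemma~\ref{tower} is a map $\s_1\times\s_{-1}\to\dd$ of the form $\tau(yx)$, with $\tau\colon\Fq\to\dd$ surjective. If $|D|=q$, then $S\cong S_m(q)$.

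Let $A\norm S$ be the elementary abelian subgroup corresponding to $\dd\oplus\s_1\oplus\dots\oplus\s_m$. The brackets show that
\[Z(S)=D,\qquad|A:[A,S]|=q,\qquad[A,g,g]\neq1\text{ for all }g\in S\setminus A.\]
In particular, every abelian subgroup of $S$ normalized by $A$ lies in $A$.

By Lemma~\ref{gen}(2) there is $F\in\E$ with $[D,K_F]\neq1$. Suppose that $F$ is a block. Its field also has order $q$, since $|S:\Phi(S)|=q^2$. If $D_F\neq1$, then the above applied to $F$ gives $D_F=Z(S)=D$, against the choice of $F$. So $D_F=1$, and we are done by Lemma~\ref{tower}(1).

Suppose that $F$ is not a block. Then $F\norm S$, so $Z(F)\leq A$. Lemma~\ref{BT} gives $A\leq C_S(Z(F))\leq F$. Thus $A$ is the largest abelian normal subgroup of $F$, and $L_F\leq G_A$. Now $A\leq O_p(G_A)\leq F<S$, and $H$ is irreducible on $S/A$. Hence $O_p(G_A)=A$, and $A$ is a semisimple $J_A$-module. By Lemma~\ref{small}(2), $|D|=|C_A(S)|=|A:[A,S]|=q$.
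\end{proof}

\section{Pairs of $\F$-essential subgroups in the absence of blocks}

\begin{hp}\label{noblock}
Hypothesis~\ref{indec} holds and $\F$ has no blocks. Put $H=\langle H_E\mid E\in\E\rangle\leq\Theta$.
\end{hp}

Every $\F$-essential subgroup is now normal in $S$. To apply theorems on amalgams we need a common Borel subgroup, which the next lemma provides.

\begin{lemma}\label{tori}
The group $H$ normalizes every $F\in\E$.
\end{lemma}

\begin{proof}
For $E\in\E$, choose $Q$ as in Lemma~\ref{push}(2) and put $A_E=\Theta\cap O^{p'}(G_Q)$. This is a normal subgroup of $\Theta$ containing $H_E$, and it is abelian by Lemma~\ref{small}(2). Let $h\in H_E$ and $a\in H_F$. Then $[a,h]\in A_E$ commutes with $h$. Since $A_F$ is abelian, this means that
\begin{equation}\label{square}
a^2=a^ha^{h^{-1}}.
\end{equation}

Suppose that $F^h\neq F$. Let $J=J_Q$, where $Q$ is now the subgroup chosen for $F$. Then $h$ acts on the diagram of $J$, and $F$ and $F^{h^{\pm1}}$ are nodes. By Lemma~\ref{small}(1), $F$ is not exceptional.

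If $F$ and $F^h$ are not adjacent, then $a^h$ and $a^{h^{-1}}$ centralize $S/F$. By \eqref{square}, $H_F$ induces a group of exponent at most $2$ on $S/F$, which forces $p=5$. But the diagram of a small subgroup of $\GL_3(5)$ has no pair of non-adjacent nodes.

So $F$ and $F^h$ are adjacent. Since $p\geq5$, their component has type $A_{2n}(q)$, and $h$ interchanges its two middle nodes $F$ and $F^h$. Choose $a$ acting on $S/F$ as $\lambda^2$ and on $S/F^h$ as $\lambda^{-1}$, where $\lambda$ generates $\Fq^\times$. Then $a^h$ and $a^{h^{-1}}$ act on $S/F$ as Galois conjugates of $\lambda^{-1}$. By \eqref{square}, $q-1$ divides $4+p^s+p^t$ for some $p^s,p^t<q$. Hence $q=7$. The component therefore acts faithfully on the Frattini quotient of $O_p(G_Q)$, which has dimension at most $5$. Its only non-trivial irreducible modules of such dimension are the natural module and its dual. These are interchanged by $h$, so both occur. This needs dimension at least $6$, a contradiction.
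\end{proof}

\begin{theorem}\label{amalgam}
Let $(X_1,X_2,B)$ be an amalgam of finite groups in which $X_1$ and $X_2$ have characteristic $p\geq5$ and a common Sylow $p$-subgroup $U$, with $B=N_{X_1}(U)=N_{X_2}(U)$. Suppose that $B/O_p(X_a)$ is strongly $p$-embedded in $X_a/O_p(X_a)$ for $a=1,2$, and that no non-trivial subgroup of $B$ is normal in both $X_1$ and $X_2$.
\begin{enumerate}
\item \cite[Theorem C]{vB} The amalgam is a weak $BN$-pair of rank $2$, or $p\leq7$ and $|U|=p^6$.
\item \cite[Theorem A]{DS} If it is a weak $BN$-pair of rank $2$, then it is the amalgam of maximal parabolic subgroups of a group $X$ with $X_0\leq X\leq\Aut(X_0)$, where $X_0$ is a simple group of Lie type of rank $2$ in characteristic $p$.
\end{enumerate}
\end{theorem}

For distinct $E,F\in\E$, let $Q_{EF}$ be the largest subgroup of $E\cap F$ normalized by $L_E$ and $L_F$. It is $H$-invariant. Call the pair $\{E,F\}$ \emph{local} if neither $K_E$ nor $K_F$ centralizes $Q_{EF}$.

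\begin{lemma}\label{pairs}
Let $E,F\in\E$ be distinct and put $Q=Q_{EF}$.
\begin{enumerate}
\item If the pair is local, then $Q$ is $\F$-centric and $L_{EF}=\langle L_E,L_F\rangle\leq G_Q$ has $O_p(L_{EF})=Q$. Moreover $L_{EF}/Q$ is a small group with exactly two nodes, $E$ and $F$.
\item If the pair is not local, then $H_EH_F$ is splitting and $C_S(H_EH_F)=Q$.
\item In both cases the Frattini quotient of $S/Q$ is the direct sum of $S/E\Phi(S)$ and $S/F\Phi(S)$, and these irreducible $H$-modules are not isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the pair is local. By Lemma~\ref{BT} and the maximality of $Q$, we have $C_S(Q)\leq Q$, and $E$ and $F$ are nodes of $J_Q$. This gives (1).

If the nodes are not adjacent, then (3) is clear. If they are adjacent, then $S/Q$ is a Sylow subgroup of a group of Lie type of rank $2$. Since $p\geq5$, it is generated by the two simple root subgroups. For a suitable ordering of the pair, $H_E$ acts on $S/E\cong\Fq$ by $\lambda^2$, for $\lambda\in\Fq^\times$, and its eigenvalues on $S/F\Phi(S)$ are Galois conjugates of $\lambda^{-1}$. Since $2+q/p<q-1$, we obtain (3).

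Suppose now that $[Q,K_F]=1$. If $[Q,K_E]\neq1$, then $C=C_S(Q)$ lies in $E$, is normal in $L_E$, and contains $Y_F$. By Lemma~\ref{push}(1), some characteristic subgroup of $C$ is normalized but not centralized by $K_F$. This subgroup is normal in $L_E$ and $L_F$, so it lies in $Q$, a contradiction. Hence both $K_E$ and $K_F$ centralize $Q$.

By Lemma~\ref{tori}, $H_0=H_EH_F$ is a group normalizing $E$ and $F$. It centralizes $Q$. Use bars for images modulo $Q$. A $p'$-element of $L_EH_0$ lies in $K_EH_0$, so it centralizes $Q$; if it centralizes $\ov E$, it is therefore trivial. The same holds for $F$. So the amalgam
\begin{equation}\label{am}
\bigl(\ov{L_EH_0},\ \ov{L_FH_0},\ \ov{SH_0}\bigr)
\end{equation}
satisfies the hypotheses of Theorem~\ref{amalgam}. Since $Q\norm S$, part (2) will follow once we know that $C_{\ov S}(H_0)=1$.

If neither $E$ nor $F$ is exceptional, then \eqref{am} is a weak $BN$-pair. The bound on the sectional rank excludes field automorphisms of order $p$. So $\ov S$ is a Sylow subgroup and $\ov{H_0}$ is a Cartan subgroup of the group $X_0$. Thus $C_{\ov S}(H_0)=1$, and (3) holds as before.

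Let $E$ be exceptional. Then $p=7$ and $|\ov E|=7^5$. By Lemma~\ref{small}(1), $\ov E$ contains a chief factor of order at least $7^4$, so it is abelian or extraspecial.

Suppose that $\ov E$ is abelian. For $x\in\ov F\setminus\ov E$ we have $[\ov E,x]\leq\ov F$ and $[\ov E,x,x,x]\neq1$. So $\ov E\cap\ov F$ is the largest abelian normal subgroup of $\ov F$. It has index at most $7$ in $\ov F$ and is centralized by $\ov E\nleq\ov F$. By \eqref{closure}, $K_F$ centralizes $\ov E\cap\ov F$, and hence $\ov F$, a contradiction.

So $\ov E$ is extraspecial, $L_E/E\cong2.\Alt(7)$, and $\ov S$ has maximal class. An involution of $H_E$ that is central modulo $E$ centralizes $S/E$ and inverts $\ov E/Z(\ov E)$. As $S=EF$, it inverts $S/F\Phi(S)$, which gives (3). Also $C_{\ov S}(H_E)=Z(\ov S)$. This subgroup is centralized by $L_E$, hence not by $L_F$. By Lemma~\ref{small}(4), it is not centralized by $H_F$. Thus $C_{\ov S}(H_0)=1$.
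\end{proof}

\begin{lemma}\label{nonlocal}
If some pair $\{E,F\}$ is not local, then the conclusion of Theorem~\ref{B} holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{pairs}(2) and indecomposability, $Q_{EF}\leq\Phi(S)$. So the $H$-module $S/\Phi(S)$ has exactly two composition factors. By Lemma~\ref{pairs}(3), distinct members of $\E$ give non-isomorphic irreducible quotients of this module. Hence $\E=\{E,F\}$, and $Q_{EF}=1$ by Lemma~\ref{gen}(2).

If \eqref{am} is a weak $BN$-pair, then $\F_*\subseteq\F_S(X_0)\subseteq\F$, and Lemma~\ref{gen}(3) gives $\F=\F_S(X_0)$. Otherwise $p=7$, $S$ has maximal class, and $\F$ has no pearls. By \cite[Corollary 1.3]{GP}, such a system with $O_7(\F)=1$ is that of $\mathrm G_2(7)$ or the exotic system named in Theorem~\ref{B}.
\end{proof}

\section{Proof of Theorem \ref{B}}

By Lemma~\ref{nonlocal}, only the following case remains.

\begin{hp}
Hypothesis~\ref{noblock} holds and every pair in $\E=\{E_i\mid i\in I\}$ is local. We abbreviate subscripts $E_i$ to $i$, and put $B=SH$, $M_i=L_iH$ and $M_{ij}=L_{ij}H$.
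\end{hp}

If the two nodes of $L_{ij}/Q_{ij}$ are not adjacent, then $K_i=O^p(K_iQ_{ij})\norm L_{ij}$. So if $E_i$ were exceptional, then $W_i$ would be normal in every $L_j$, contrary to Lemma~\ref{gen}(2). Hence each $M_{ij}$ has a $BN$-pair of rank $2$, with Borel subgroup $B$ and minimal parabolic subgroups $M_i$ and $M_j$. Let $2m_{ij}$ be the order of its Weyl group, and let $\W=\langle s_i\mid i\in I\rangle$ be the Coxeter group with matrix $(m_{ij})$.

We do not yet know that the groups $M_{ij}$ lie in a common group. We construct one as a permutation group. Put $C_i=M_i\setminus B$. For a reduced word $\mathbf i=(i_1,\dots,i_r)$ define the left $B$-set
\[\Delta_{\mathbf i}=(C_{i_1}\times_B\dots\times_BC_{i_r})/B,\]
which is a point when $r=0$. By the Bruhat decomposition of $M_{ij}$, a braid move induces an isomorphism of $B$-sets. So the isomorphism type of $\Delta_{\mathbf i}$ depends only on the element $w\in\W$ that $\mathbf i$ represents.

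Since $C_{S/E_i}(H)=1$, the $p'$-group $H$ fixes exactly one point of $C_i/B\cong S/E_i$. By the Frattini argument in the $2$-transitive group $M_i$, this point is $n_iB$ for some $n_i\in N_{M_i}(H)$. By induction on $r$, the class of $(n_{i_1},\dots,n_{i_r})$ is the only $H$-fixed point of $\Delta_{\mathbf i}$.

\begin{lemma}\label{trans}
The group $S$ is transitive on every $\Delta_{\mathbf i}$. In particular $\W$ is finite.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r\leq1$ being clear. Put $i=i_1$ and $j=i_2$. Write $w=uw'$, where $u\in\langle s_i,s_j\rangle$ and $w'$ is shortest in $\langle s_i,s_j\rangle w$. Then $u$ has length at least $2$. Let $\Delta'$ be the set attached to a reduced word for $w'$, and let $T$ be the stabilizer in $S$ of its $H$-fixed point.

By induction, $S$ is transitive on $C_i\times_B\Delta'$. The stabilizer in $S$ of the fiber over $n_iB$ is $E_i$, which is normal in $M_i$. So $E_i$ is transitive on $\Delta'$, and $S=E_iT$. Likewise $S=E_jT$. Since $T$ is $H$-invariant, Lemma~\ref{pairs}(3) gives $S=Q_{ij}T$. Thus $Q_{ij}$ is transitive on $\Delta'$. As $Q_{ij}\norm M_{ij}$ and $S$ is transitive on $BuB/B$, the group $S$ is transitive on $BuB\times_B\Delta'\cong\Delta_{\mathbf i}$.

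Finally $p^r\leq|\Delta_{\mathbf i}|\leq|S|$, so lengths in $\W$ are bounded.
\end{proof}

\begin{lemma}\label{BN}
There is a finite group $G=\langle L_i\mid i\in I\rangle$ containing the groups $M_{ij}$ and having a $BN$-pair with Borel subgroup $B$, minimal parabolic subgroups $M_i$ and Weyl group $\W$. It acts faithfully on $G/B$, and $S$ is a Sylow $p$-subgroup of $G$.
\end{lemma}

\begin{proof}
Between two transitive $B$-sets, each with a single $H$-fixed point, there is at most one isomorphism. So the sets $\Delta_{\mathbf i}$ attached to the reduced words for $w$ are canonically identified with one set $\Delta_w$. Let $\Delta$ be the disjoint union of the $\Delta_w$.

Let $J\subseteq I$ have one or two elements, and let $w$ be shortest in $\W_Jw$. The Bruhat decomposition of $M_J$ gives
\[\bigsqcup_{u\in\W_J}\Delta_{uw}=M_J\times_B\Delta_w.\]
This defines an action of $M_J$ on $\Delta$ extending that of $B$. The action of $M_{ij}$ restricts to that of $M_i$. Indeed, if $u\in\W_{ij}$ is shorter than $s_iu$, then multiplication identifies $M_i\times_B\Delta_{uw}$ with $M_iuB\times_B\Delta_w$.

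The stabilizer in $M_J$ of the point $\Delta_1$ is $B$. So all these actions have the same kernel, a subgroup of $B$ that is normal in every $M_i$. By Lemma~\ref{gen}(2) it meets $S$ trivially, and then it is trivial because $M_i$ has characteristic $p$. Let $G$ be the group of permutations of $\Delta$ generated by the $M_i$. By the definition of $H$, it is generated by the $L_i$.

The group $N_{M_i}(H)$ permutes the two $H$-fixed points of $M_i/B$, so it contains $\hat H=N_B(H)$ with index $2$. The two alternating products of $n_i$ and $n_j$ of length $m_{ij}$ give the same $H$-fixed point of $M_{ij}/B$, so they agree modulo $\hat H$. Put $N=\langle\hat H,n_i\mid i\in I\rangle$. Then $N/\hat H$ is a quotient of $\W$. A representative $n_w$ of $w$ maps $\Delta_1$ into $\Delta_w$, so $N/\hat H\cong\W$ and $N\cap B=\hat H$.

By Lemma~\ref{trans}, $C_{i_1}\cdots C_{i_r}=Bn_wB$ in $G$ for every reduced word for $w$. Hence $C_iBn_wB=Bn_{s_iw}B$ if $s_iw$ is longer than $w$. Otherwise $C_iBn_wB\subseteq M_in_{s_iw}B=Bn_wB\cup Bn_{s_iw}B$. So $(B,N)$ is a $BN$-pair and $G/B=\Delta$. Finally $|\Delta|\equiv1\pmod p$.
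\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
Let $G$ be as in Lemma~\ref{BN}. By Lemma~\ref{gen}(2), $O_p(G)=1$. Suppose that $J$ is a connected component of the Coxeter diagram with $|J|\leq2$. Then $\langle K_i\mid i\in J\rangle$ is normal in $G$. It is also a non-trivial normal subgroup of $M_J$, which has characteristic $p$. This contradicts $O_p(G)=1$.

So the building of $G$ is a product of finite thick irreducible buildings of rank at least $3$. By Tits's classification \cite[Chapter 11]{Ti}, each of these is the building of a simple group $X_a$ of Lie type, and its type-preserving automorphisms are induced by $\Aut(X_a)$. A panel of type $i$ has $|S:E_i|+1$ chambers. Hence $X_a$ has characteristic $p$, and the bound on the sectional rank shows that it has no field automorphism of order $p$. So $p$ does not divide $|\Out(X_a)|$.

As $G$ is generated by $p$-elements, we get $G\leq X=\prod X_a$. For the longest element $w_0$ of $\W$ we have $|S|\geq|\Delta_{w_0}|=|X|_p$, so $S$ is a Sylow $p$-subgroup of $X$. Being transitive on chambers, $G$ contains all Sylow $p$-subgroups of $X$. Thus $G=X$.

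The system $\F_S(X)$ is generated by the minimal parabolic subgroups $M_i$, so $\F_*\subseteq\F_S(X)\subseteq\F$. By Lemma~\ref{gen}(3), $\F=\F_S(X)$. Since $\F$ is indecomposable, $X$ is simple.
\end{proof}

\section{Proof of Theorem \ref{C}}

\begin{proof}[\textbf{Proof of Theorem \ref{C}}]
Since $O_p(\F)=1$, the group $S$ is not abelian. So $k\geq2$ and $p\geq5$. The system $O^{p'}(\F)$ has the same essential subgroups $E$ as $\F$, with the same groups $O^{p'}(\Aut_\F(E))$. By Lemma~\ref{gen}(2) it has no non-trivial normal $p$-subgroup, so we may replace $\F$ by $O^{p'}(\F)$.

Write $\F$ as a direct product of indecomposable systems $\F_i$. Each has $O_p(\F_i)=1$. The product of the $O^{p'}(\F_i)$ is a saturated subsystem of index prime to $p$ in $\F$, so $\F_i=O^{p'}(\F_i)$. Thus each $\F_i$ satisfies Hypothesis~\ref{indec}. If it has a block, then Theorem~\ref{withblock} gives (2) or (3). Otherwise Theorem~\ref{B} gives (1) or (4).
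\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{D}}]
Sectional rank is additive over direct products, so for (1) we may assume that there is one factor. The group $S_n(q)$ has order $q^{n+2}$ and an elementary abelian subgroup of order $q^{n+1}$. It has exponent $p$ because $n\leq p-2$. Systems with pearls are covered by \eqref{pearlorder}.

In the remaining cases $S$ is a Sylow subgroup, of order $q^N$, of a group of Lie type over $\Fq$ of Lie rank at least $2$. The unipotent radical of a suitable maximal parabolic subgroup has an elementary abelian quotient of order $q^d$, as in the following table. Here $h$ is the Coxeter number.
\[
\begin{array}{c|ccccccccc}
&A_n,{}^2\!A_n&B_n,C_n&D_n,{}^2\!D_n&G_2&{}^3\!D_4&F_4&E_6,{}^2\!E_6&E_7&E_8\\\hline
N&n(n+1)/2&n^2&n(n-1)&6&12&24&36&63&120\\
d&\lfloor(n+1)^2/4\rfloor&n(n+1)/2&\lfloor n^2/2\rfloor&4&8&14&20&32&64\\
h&n+1&2n&2n-2&6&6&12&12&18&30
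\end{array}
\]
In each case $N\leq2d$, so $|S|\leq p^{2k}$. Also $h\leq d+2\leq p$. So $S$ has class less than $p$ and, being generated by elements of order $p$, it has exponent $p$. This proves (1). Part (2) follows from \eqref{pearlorder}.

Each factor has sectional rank at least $2$. If $k=3$, then there is one factor, and it is not of type (3) or (4). By the table, the only candidate of type (1) is the system of $\mathrm{PSp}_4(p)$, which contains a pearl. This proves (3).

Let $k=4$. If there are two factors, then both are isomorphic to $p^{1+2}_+$, by the table and \eqref{pearlorder}. Suppose that there is one. In cases (1) and (4), the table leaves only the Sylow subgroups listed. In case (3), $S\cong S_1(p^2)$. In case (2), since $p\geq7$ and $O_p(\F)=1$, \cite[Theorem B]{G1} shows that $S$ is $S_3(p)$ or a Sylow $7$-subgroup of $\mathrm G_2(7)$.
\end{proof}

\end{document}
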